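\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Avoidance for nonlocal flows]{Avoidance for Nonlocal Curvature Flows without Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 35R11, 35D40.}

\begin{document}

\begin{abstract}
We prove the avoidance principle for sets moving by nonlocal mean curvature of order $s\in(0,1)$ when the kernel, the mobility, and the driving force depend on position. The sets may lie in an arbitrary Riemannian manifold, and one of them is assumed to be compact. Comparison and uniqueness for the level set equation follow; for kernels of this singularity, earlier results required the kernel to be translation invariant. In particular, fractional mean curvature flow has a unique level set solution on every complete manifold with Ricci curvature bounded below. The main step is a Riccati inequality for the nonlocal curvatures of two arbitrary closed sets. Examples show that the exponents in our regularity hypotheses cannot be lowered.
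\end{abstract}

\maketitle

\section{Introduction}

The nonlocal mean curvature of a set $E$ at a boundary point $x$ is
\[
  H(E,x)=\operatorname{p.v.}\int \big(1-2\cdot\one_E(y)\big)\,J(x,y)\,dy,
\]
where the kernel $J$ behaves like $\dist(x,y)^{-n-s}$ near the diagonal and $0<s<1$. For the kernel $|x-y|^{-n-s}$ on $\RR^n$, it is the first variation of the fractional perimeter of~\cite{CRS}. Motion by such curvatures arises in models of dislocations and as a limit of threshold dynamics~\cite{Imb,CS}. Since the moving sets can become singular, one works with weak solutions, and the theory of those solutions rests on the {\bf avoidance principle}: two solutions that start apart must stay apart. For the level set equation, the corresponding statement is the comparison principle.

Imbert~\cite{Imb} proved the comparison principle in $\RR^n$ for kernels that depend only on $y-x$. Chambolle, Morini, and Ponsiglione~\cite{CMP} then developed an axiomatic theory of translation-invariant curvatures, which was extended to nonlinear speeds in~\cite{DG}. They expressed the belief that translation invariance could be removed, but left that open. The earlier theory of Slep\v{c}ev~\cite{Sle} permits dependence on position, but its continuity hypotheses exclude kernels as singular as ours. Meanwhile, nonlocal minimal surfaces have been studied in Riemannian manifolds~\cite{CFS,Moy}, where there are no translations at all. For classical mean curvature, the passage to manifolds was made by Ilmanen~\cite{Ilm1} for the level set equation and by Hershkovits and White~\cite{HW} for set-theoretic solutions. We know of no corresponding result for nonlocal mean curvature.

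The difficulty is the following. Suppose that the distance $d$ between two closed sets $A$ and $B$ is attained at $p\in A$ and $q\in B$. Formally, $d$ increases at the rate $H(A,p)+H(B,q)$. If the kernel is translation invariant, this sum is nonnegative. Otherwise, the kernels at $p$ and $q$ differ by a relative error of order $d$, while each curvature may be as negative as $-d^{-s}$. One is left with $d'\ge -Cd^{1-s}$, which allows a collision in finite time. Such collisions really occur for some kernels that are $C^1$ off the diagonal.

In this paper we remove the hypothesis of translation invariance for a natural class of kernels, which includes the kernel of the fractional Laplacian of any Riemannian manifold. We prove (Theorem~\ref{riccati-theorem}) that when $d$ is small,
\[
   H(A,p)+H(B,q)\ \ge\ d\,\big(c\,h^{1+1/s}-C\big),
\]
where $h$ is the larger of the negative parts of the two curvatures. The case $s=1$ would correspond to the Riccati inequality for parallel hypersurfaces. The superlinear term absorbs the errors caused by dependence on position. This gives avoidance (Theorem~\ref{avoidance-theorem}) and well-posedness of the level set equation (Theorem~\ref{level-set-theorem}), even for mobilities that vanish in places. For the fractional Laplacian we also get an explicit distance estimate that depends only on $s$ and on a lower bound for Ricci curvature (Theorem~\ref{fractional-theorem}). We consider only kernels of a fixed order $s$, not the whole axiomatic class of~\cite{CMP}.

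Using ellipticity to absorb dependence on $x$ is an idea of Ishii and Lions~\cite{IL}, and comparing two jump measures by matching them is familiar for integro-differential equations; see~\cite{GMS}. What is new here is the source of the favorable term. It comes from the gap that a geodesic ray must cross in order to pass from one set to the other.

The paper is arranged as follows. Sections~\ref{definitions-section} and~\ref{elementary-section} contain the definitions and their first consequences. In Section~\ref{barrier-section}, we show that a weak solution obeys the law of motion wherever it can be touched from outside. The Riccati inequality is proved in Section~\ref{riccati-section} and the avoidance principle in Section~\ref{avoidance-section}. Sections~\ref{biggest-section} and~\ref{level-set-section} treat existence and the level set equation. Section~\ref{fractional-section} is about fractional mean curvature flow under a Ricci bound, and Section~\ref{examples-section} gives two examples of collisions. The appendix verifies our hypotheses for the fractional Laplacian.

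\section{Basic Definitions}\label{definitions-section}

Throughout, $N$ is a connected smooth Riemannian $n$-manifold without boundary, not necessarily complete, and $s\in(0,1)$ is fixed. We write $\chi_E=1-2\cdot\one_E$.

Let $J(x,y)\ge0$ be a Borel function of $x\neq y$. For small $v\in T_xN$, let
\[
  k(x,v)=J(x,\exp_xv)\,|\det d(\exp_x)_v|,\qquad k^o(x,v)=\tfrac12\big(k(x,v)-k(x,-v)\big).
\]
Thus $k(x,\cdot)$ is the density of $J(x,y)\,dy$ in normal coordinates, and $k^o$ is its odd part. We write $\nabla_x$ for the derivative in $x$ when $v$ is moved by parallel transport.

\begin{definition}\label{kernel-definition}
The kernel $J$ is {\bf admissible} provided the following hold.
\begin{enumerate}[\upshape (i)]
\item For each compact $Q\subset N$ there are $r_0>0$, $\Lambda<\infty$, and $\alpha\in(s,1]$ such that, for $x\in Q$ and $0<|v|<r_0$, the function $k$ is $C^1$ and
\begin{gather}
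  \Lambda^{-1}|v|^{-n-s}\le k\le\Lambda|v|^{-n-s}, \label{size}\\
  |\nabla_xk|+|v|\,|\nabla_vk|\le\Lambda|v|^{-n-s}, \label{derivatives}\\
  |k^o|+|\nabla_xk^o|\le\Lambda|v|^{\alpha-n-s}. \label{odd}
\end{gather}
\item For each open $U\subset N$, the map $x\mapsto J(x,\cdot)$ is locally Lipschitz from $U$ to $L^1(N\setminus U)$.
\end{enumerate}
\end{definition}

For example, on $\RR^n$ the kernel
\begin{equation}\label{euclidean-kernel}
   J(x,y)=a\Big(x,y,\frac{y-x}{|y-x|}\Big)\,|y-x|^{-n-s}
\end{equation}
is admissible if $a$ is positive, $a$ has finite $C^2$ norm, and $a(x,x,\omega)$ is even in $\omega$. On any $N$, with minimal heat kernel $p_t$, the kernel
\begin{equation}\label{fractional-kernel}
   J_s(x,y)=\int_0^\infty p_t(x,y)\,t^{-1-s/2}\,dt
\end{equation}
is admissible by Theorem~\ref{heat-theorem}. Up to a constant factor, it is the kernel of $(-\Delta)^{s/2}$. From now on, $J$ is admissible unless we say otherwise.

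Given a compact set $Q$ and a sufficiently small $r>0$, we split the kernel into two parts. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r/4]$, and supported in $[0,r/2)$. For $x\in Q$, set
\begin{equation}\label{split}
   j_x(v)=\zeta(|v|)\,k(x,v),\qquad R_x(y)=\big(1-\zeta(\dist(x,y))\big)J(x,y).
\end{equation}
By (ii), $x\mapsto R_x$ is Lipschitz from $Q$ to $L^1(N)$.

A unit vector $\nu\in T_pN$ is an {\bf exterior normal} to a closed set $E$ at $p\in E$ if there is a $\rho>0$ such that $\rho\,v\cdot\nu\le|v|^2$ for all small $v$ with $\exp_pv\in E$. In that case we define
\[
   H(E,p)=\lim_{\eps\to0}\int_{\dist(p,y)>\eps}\chi_E(y)J(p,y)\,dy .
\]
The limit exists in $(-\infty,\infty]$. Indeed, if $j_p^o$ is the odd part of $j_p$, then
\begin{equation}\label{H-formula}
 H(E,p)=\int\big(\chi_E(\exp_pv)-\sgn(v\cdot\nu)\big)j_p\,dv+\int\sgn(v\cdot\nu)\,j_p^o\,dv+\int\chi_ER_p\,dy .
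\end{equation}
The last two integrals converge absolutely. The first integrand is negative only where $\exp_pv\in E$ and $v\cdot\nu>0$, and
\begin{equation}\label{paraboloid}
  \int_{0<\rho\,v\cdot\nu\le|v|^2}|v|^{-n-s}\,dv=\frac{\rho^{-s}}{s}\int_{|\omega|=1,\ \omega\cdot\nu>0}(\omega\cdot\nu)^{-s}\,d\omega<\infty .
\end{equation}
Note that if $p\in E\subset E'$ and if $E'$ has an exterior normal at $p$, then
\begin{equation}\label{monotone}
   H(E,p)=H(E',p)+2\int_{E'\setminus E}J(p,y)\,dy .
\end{equation}

If $E$ is a region that is smooth near $p\in\partial E$, then $H(E,p)$ is finite. If all of $\partial E$ is smooth, then passing to the closure of the complement changes the sign of $H$. In a smooth family of such regions, $H$ is a continuous function of the parameter and of the boundary point, by~\eqref{H-formula}, \eqref{paraboloid}, and dominated convergence. Finally,
\begin{equation}\label{ball-bound}
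    H(\overline B(x,\rho),p)\le C\rho^{-s}
\end{equation}
for $x$ in a compact set, small $\rho$, and $p\in\partial B(x,\rho)$. To see this, write $x=\exp_p(\rho\nu)$. Then $\dist(x,\exp_pv)^2\le\rho^2-2\rho\,v\cdot\nu+2|v|^2$ for $|v|\le\rho$, so we can apply~\eqref{H-formula} and~\eqref{paraboloid} to the complement of the open ball.

\begin{definition}\label{law-definition}
A {\bf law of motion} is a function
\[
   V(x,\nu,h)=g(x,\nu)-\sigma(x,\nu)^{1+s}\,h,
\]
where $g$ and $\sigma\ge0$ are locally Lipschitz functions on the unit tangent bundle. We use the convention $0\cdot\infty=0$. The {\bf dual law} is
\[
   V^*(x,\nu,h)=-g(x,-\nu)-\sigma(x,-\nu)^{1+s}\,h .
\]
\end{definition}

A smooth region $E(t)$ moves by $V$ if its outward normal velocity is $V(x,\nu,H(E(t),x))$, where $\nu$ is the outward unit normal. Its complement then moves by $V^*$, since $V^*(x,\nu,h)=-V(x,-\nu,-h)$ for finite $h$. Every positive, locally Lipschitz mobility has the form $\sigma^{1+s}$. In the basic case $V=-h$, we have $V^*=V$.

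\begin{definition}\label{barrier-definition}
A {\bf barrier} is a family $t\in[a,b]\mapsto K(t)=\{f(\cdot,t)\le0\}$, where $f:N\times\RR\to\RR$ is smooth, $f(x,t)=1$ for $x$ outside a compact set, and $\nabla f\ne0$ wherever $f=0$ and $t\in[a,b]$. At points where $\nabla f\neq0$, let
\[
  \Phi_f(x,t)=-\frac{\partial_tf}{|\nabla f|}+V\Big(x,-\frac{\nabla f}{|\nabla f|},H\big(\{f(\cdot,t)\ge f(x,t)\},x\big)\Big).
\]
The barrier is {\bf strong} for $V$ if $\Phi_f(x,t)<0$ whenever $t\in[a,b]$ and $x\in\partial K(t)$.
\end{definition}

If $\nu_K$ and $\vv_K$ are the outward unit normal and the outward velocity of $K$, then
\[
   \Phi_f=\vv_K-V^*(x,\nu_K,H(K(t),x))\quad\text{on $\partial K(t)$}.
\]
If $K$ is strong and $\eps>0$ is small, then by continuity $\nabla f\ne0$ and $\Phi_f<0$ wherever $|f|\le\eps$ and $t\in[a,b+\eps]$. Thus
\[
   t\in[a,b+\eps]\mapsto K_\eps(t):=\{f(\cdot,t)\le\eps\}
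\]
is also a strong barrier. We call it a {\bf thickening} of $K$. We identify a family of sets with the subset of spacetime that it traces out.

\begin{definition}\label{flow-definition}
A closed set $Z\subset N\times[0,\infty)$ is a {\bf weak set flow} for $V$ provided the following holds: if $t\in[a,b]\mapsto K(t)$ is a strong barrier for $V$ with $a\ge0$ and $K(a)\cap Z(a)=\emptyset$, then $K\cap Z=\emptyset$.
\end{definition}

For mean curvature flow, this notion is due to Ilmanen~\cite{Ilm2}; the formulation by strong barriers follows~\cite[\S7]{HW}. By Proposition~\ref{equivalence-proposition} below, $Z$ is a weak set flow exactly when $\one_Z$ is a viscosity subsolution of the level set equation. When no law is mentioned, it is $V$.

\section{Elementary Properties}\label{elementary-section}

\begin{lemma}\label{elementary-lemma}
\begin{enumerate}[\upshape (i)]
\item\label{classical} Let $L(t)$ be a smooth family of closed regions with smooth boundary such that $\vv_L\le V(x,\nu_L,H(L(t),x))$. A strong barrier that is disjoint from $L$ at one time is disjoint from $L$ at all later times at which both are defined.
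\item\label{unions} The closure of any union of weak set flows is a weak set flow. So is the intersection of a decreasing sequence of weak set flows.
\item\label{balls} Given $p\in N$, there are $\rho_0,c>0$ such that for $\rho\le\rho_0$, the balls
\[
   \overline B\big(p,(\rho^{1+s}-c(t-a))^{1/(1+s)}\big)
\]
form a strong barrier for $V$ and for $V^*$ on each interval $[a,b]$ on which the radius is positive.
\item\label{past} If $Z$ is a weak set flow, $b>0$, and $p\in Z(b)$, then $\dist(p,Z(t))^{1+s}\le c(b-t)$ for all $t<b$ near $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a strong barrier $K$ first meets $L$ at $(x,t)$. The interiors of $K(t)$ and $L(t)$ are disjoint, so $x$ lies in both boundaries, $\nu_K=-\nu_L$, and $\vv_K+\vv_L\ge0$. By~\eqref{monotone}, $H(L(t),x)\ge-H(K(t),x)$. Hence
\[
  0>\vv_K+V(x,\nu_L,-H(K(t),x))\ge\vv_K+V(x,\nu_L,H(L(t),x))\ge\vv_K+\vv_L,
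\]
a contradiction. This proves~\eqref{classical}.

Let $Z$ be the closure of $\cup_iZ_i$, and let $K$ be a strong barrier with $K(a)\cap Z(a)=\emptyset$. A small thickening $K_\eps$ also misses $Z$ at time $a$, and so it misses each $Z_i$. Since $K_\eps$ is a neighborhood of $K\cap\{t>a\}$, it follows that $K$ misses $Z$. For a decreasing intersection, note that if the compact set $K(a)$ misses $\cap_iZ_i(a)$, then it misses some $Z_i(a)$. This proves~\eqref{unions}.

When the ball in~\eqref{balls} has radius $\tau$, its outward velocity is $-c\tau^{-s}/(1+s)$. Thus~\eqref{balls} follows from~\eqref{ball-bound} if $c$ is large. If~\eqref{past} failed at a time $t$ near $b$, one of these barriers would miss $Z$ at time $t$ and contain $p$ at time $b$.
\end{proof}

\section{Barrier Modification}\label{barrier-section}

The next theorem involves the curvature of the rough set $Z(b)$ itself. In the last step of its proof, we use the device of~\cite[\S4]{HW} for turning a barrier that is strong at one point into a barrier that is strong everywhere.

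\begin{theorem}\label{touching-theorem}
Suppose that $Z$ is a weak set flow, that $b>0$, and that $p\in Z(b)$. Let $\psi$ be smooth near $(p,b)$, with $\psi(p,b)=0$ and $\nabla\psi(p,b)\neq0$. If $\psi\ge0$ on $Z\cap\{t\le b\}$ near $(p,b)$, then at $(p,b)$,
\[
    \partial_t\psi\le|\nabla\psi|\,V\big(p,\nu,H(Z(b),p)\big),\qquad\text{where }\nu=-\frac{\nabla\psi}{|\nabla\psi|}.
\]
\end{theorem}

\begin{proof}
If not, there is a real number $h<H(Z(b),p)$ such that
\begin{equation}\label{failure}
   \partial_t\psi>|\nabla\psi|\,V(p,\nu,h)\quad\text{at $(p,b)$}.
\end{equation}
By adding $\dist(x,p)^2+(t-b)^2$ to $\psi$, we may assume that $\psi>0$ at all nearby points of $Z\cap\{t\le b\}$ other than $(p,b)$.

We first construct the barrier at time $b$. As $\rho\downarrow0$, the sets
\[
    E_\rho=Z(b)\cup\{x\in\overline B(p,\rho):\psi(x,b)\ge0\}
\]
decrease to $Z(b)$. By~\eqref{monotone} and monotone convergence, we can fix a small $\rho$ with $H(E_\rho,p)>h$. Let $\eta:N\to[0,1]$ be smooth, supported in $B(p,\rho)$, and equal to $1$ near $p$. Let $w\ge0$ be a smooth function on $N$ whose zero set is $Z(b)$ and such that $\{w\ge\eps\}$ is compact for every $\eps>0$. For $c>0$, let
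\[
    f_c(x,t)=\eta(x)\psi(x,t)+(1-\eta(x))(1-cw(x)).
\]
The set $\{f_c(\cdot,b)\le0\}$ is compact and meets $Z(b)$ only at $p$. The sets $\{f_c(\cdot,b)\ge0\}$ decrease as $c\to\infty$, and their intersection lies in $E_\rho$. Hence, again by~\eqref{monotone},
\begin{equation}\label{big-curvature}
   H(\{f_c(\cdot,b)\ge0\},p)>h
\end{equation}
for all large $c$.

At a zero of $f_c(\cdot,b)$ where $(1-\eta)w=0$, we have $\eta=1$, and so $\nabla f_c=\nabla\psi\ne0$. The other zeros form the level set at height $c$ of the function $(\eta\psi+1-\eta)/((1-\eta)w)$. By Sard's Theorem, we can therefore fix $c$ so that~\eqref{big-curvature} holds and $0$ is a regular value of $f_c(\cdot,b)$. Let $\Sigma=\{f_c(\cdot,b)=0\}$.

By~\eqref{failure} and~\eqref{big-curvature}, $\Phi_{f_c}(\cdot,b)<0$ at $p$, and hence on $\Sigma\cap U$ for some open set $U$ containing $p$. Let $\xi\ge0$ be a smooth, compactly supported function that vanishes near $p$ and is positive on $\Sigma\setminus U$. Let
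\[
    f=f_c+M(t-b)\xi,\qquad K(t)=\{f(\cdot,t)\le0\}.
\]
(Since $f\ge1/2$ for $x$ outside a compact set, we can normalize $f$ as in Definition~\ref{barrier-definition} without changing $K$.) On $\Sigma\times\{b\}$ we have $\Phi_f=\Phi_{f_c}-M\xi/|\nabla f|$, which is negative if $M$ is large. Thus $K$ is a strong barrier on $[b-\eps,b]$ for small $\eps$.

If $(x_i,t_i)\in K\cap Z$ with $t_i<b$ and $t_i\to b$, then $x_i\to p$, since $K(b)\cap Z(b)=\{p\}$. That is impossible, because $f=\psi$ near $(p,b)$. Hence for small $\eps$, the barrier misses $Z$ at time $b-\eps$ and meets it at time $b$, a contradiction.
\end{proof}

\begin{corollary}\label{touching-corollary}
Suppose that $Z$ is a weak set flow, that $b>0$, and that $\rho(\cdot)$ is a smooth function such that $\dist(x,Z(t))\ge\rho(t)$ for $t\le b$ near $b$. If $\gamma$ is a unit-speed geodesic of length $\rho(b)>0$ from a point $p\in Z(b)$ to $x$, then
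\[
    -\rho'(b)\le V\big(p,\gamma'(0),H(Z(b),p)\big).
\]
\end{corollary}

\begin{proof}
Let $m=\gamma(\eps)$ for a small $\eps>0$, and take $\psi(y,t)=\dist(y,m)+\dist(m,x)-\rho(t)$.
\end{proof}

\section{A Nonlocal Riccati Inequality}\label{riccati-section}

\begin{theorem}\label{riccati-theorem}
For each compact $Q\subset N$, there are positive constants $\delta$, $c$, and $C$ with the following property. Suppose that $A$ and $B$ are closed subsets of $N$, that $p\in A\cap Q$ and $q\in B$, and that
\[
    0<d:=\dist(p,q)=\dist(A,B)\le\delta .
\]
Let $h=\max\{0,-H(A,p),-H(B,q)\}$. Then $h\le Cd^{-s}$, and
\[
    H(A,p)+H(B,q)\ge d\,\big(c\,h^{1+1/s}-C\big).
\]
\end{theorem}

We begin by choosing charts at $p$ and at $q$. Fix a compact neighborhood $Q'$ of $Q$. All constants depend only on $Q'$, on the metric, and on $J$, and $\delta$ will be so small that the $\delta$-neighborhood of $Q$ lies in $Q'$. Write $q=\exp_p(de)$ with $|e|=1$, and let $\Pi:T_pN\to T_qN$ be parallel transport along this geodesic. There is a constant $C_0>0$ such that
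\begin{equation}\label{jacobi}
  \dist\big(\exp_pv,\ \exp_q\Pi(v+w)\big)\le|de+w|+C_0\max\{|v|^2,|v+w|^2\}\,(d+|w|)
\end{equation}
for all small $v,w\in T_pN$. To see this, join the two points by the curve whose value at $\tau\in[0,1]$ is the exponential of the parallel transport of $v+\tau w$ to $\exp_p(\tau de)$. Its velocity is $Y(1)$, where $Y$ is a Jacobi field which, in a parallel frame, satisfies $Y(0)=de$, $Y'(0)=w$, and $|Y''|\le C|v+\tau w|^2|Y|$.

Let $M=64C_0$. Fix $r>0$ so that $Mr^2\le1/2$ and so that normal coordinates, \eqref{size}--\eqref{odd}, and~\eqref{jacobi} are all available over $Q'$ up to radius $2r$. We use this $r$ in~\eqref{split}. We then require that
\begin{equation}\label{delta-small}
   M\delta r\le\tfrac14,\qquad 4C_0\delta^2\le1,\qquad 2\Lambda^2\delta\le1 .
\end{equation}
On the ball $D=\{v\in T_pN:|v|<r\}$, define
\[
    S(v)=v-Md|v|^2e,\qquad \phi_p(v)=\exp_pv,\qquad \phi_q(v)=\exp_q\Pi S(v).
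\]
Since $|dS-I|\le1/2$, the map $S$ is a diffeomorphism of $D$ onto a set containing $\{|v|<r/2\}$. Its purpose is to bend the chart at $q$ toward $p$ by enough to outweigh the curvature of $N$.

\begin{lemma}\label{ray-lemma}
Let $\omega\in T_pN$ be a unit vector, and let $\theta=|\omega\cdot e|$. Suppose that $v$ and $v'$ are points of the segment $[0,r)\,\omega$, not both $0$, such that
\[
    (v'-v)\cdot e\le0\quad\text{and}\quad|v'-v|\le\theta d/2 .
\]
Then $\dist(\phi_p(v),\phi_q(v'))<d$.
\end{lemma}

\begin{proof}
Let $\ell=|v'-v|$, $y=de+v'-v$, and $m=Md|v'|^2$. Then $m\le d/2$, and
\[
    y\cdot e=d-\theta\ell\ge d/2,\qquad |y|^2=d^2-2d\theta\ell+\ell^2\le d^2-\tfrac32d\theta\ell .
\]
We apply~\eqref{jacobi} with $w=v'-v-me$. First,
\[
    |de+w|^2=|y|^2-2m\,y\cdot e+m^2\le d^2-\tfrac32d\theta\ell-\tfrac12md,
\]
so $|de+w|\le d-\frac34\theta\ell-\frac14m$. Next, $|w|\le d$, and both $|v|^2$ and $|v+w|^2=|S(v')|^2$ are at most $4|v'|^2+2\ell^2$. Thus the last term in~\eqref{jacobi} is at most
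\[
    8C_0d|v'|^2+4C_0d\ell^2\le\tfrac18m+2C_0d^2\theta\ell\le\tfrac18m+\tfrac12\theta\ell .
\]
Consequently $\dist(\phi_p(v),\phi_q(v'))\le d-\frac14\theta\ell-\frac18m$. If $v'\ne0$, then $m>0$. If $v'=0$, then $\ell>0$, and hence $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riccati-theorem}]
Let $A'=\phi_p^{-1}(A)$ and $B'=\phi_q^{-1}(B)$. These sets are relatively closed in $D$. By Lemma~\ref{ray-lemma} with $v=v'$, we have $A'\cap B'=\{0\}$. Let
\begin{align*}
   \Gamma&=D\setminus(A'\cup B'), & G&=\int_\Gamma j_p\,dv,\\
   W&=(A'\cap\{v\cdot e>0\})\cup(B'\cap\{v\cdot e<0\}), & X&=1+\int_W|v|^{-n-s}\,dv .
\end{align*}
Thus $\Gamma$ is the gap between the two sets, and $W$ consists of their parts that lie on the wrong side of the hyperplane $e^\perp$.

{\bf Step 1}: We claim that
\begin{equation}\label{gap-bound}
    X\le Cd^{-s}\qquad\text{and}\qquad G\ge d\,\big(cX^{1+1/s}-C\big).
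\end{equation}
Let $\omega$ be a unit vector with $\theta=|\omega\cdot e|>0$, and let
\[
    T=T(\omega)=\inf\{t\in(0,r):t\omega\in W\},
\]
with $T=\infty$ if there is no such $t$. Suppose that $T<\infty$ and that $\omega\cdot e<0$. Since $0\in A'$, Lemma~\ref{ray-lemma} shows that $t\omega\notin B'$ for $0<t\le\theta d/2$. Hence $T>\theta d/2$ and $T\omega\in B'$. If $T-\theta d/2\le t<T$, then $t\omega\notin A'$ by the lemma, and $t\omega\notin B'$ by the choice of $T$. Thus
\begin{equation}\label{gap-on-ray}
     T>\theta d/2\qquad\text{and}\qquad [T-\theta d/2,\,T)\,\omega\subset\Gamma .
\end{equation}
If $\omega\cdot e>0$, the same argument with $A'$ and $B'$ interchanged gives~\eqref{gap-on-ray}.

In polar coordinates, $|v|^{-n-s}dv=t^{-1-s}\,dt\,d\omega$. Therefore
\[
    X\le1+\frac1s\int T^{-s}\,d\omega .
\]
Since $s<1$, the integral $\int\theta^{-s}\,d\omega$ is finite, and so $X\le Cd^{-s}$ by~\eqref{gap-on-ray}. By~\eqref{size} and~\eqref{gap-on-ray},
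\[
    G\ge\frac d{2\Lambda}\int_{T\le r/4}\theta\,T^{-1-s}\,d\omega .
\]
By H\"older's inequality,
\[
  \int_{T\le r/4}T^{-s}\,d\omega\le\Big(\int_{T\le r/4}\theta\,T^{-1-s}\,d\omega\Big)^{\frac s{1+s}}\Big(\int\theta^{-s}\,d\omega\Big)^{\frac1{1+s}} .
\]
Hence $X\le C+C(G/d)^{s/(1+s)}$, which proves~\eqref{gap-bound}.

{\bf Step 2}: We compare the two kernels. In the chart $\phi_q$, the near part of the kernel at $q$ has density
\[
    \tilde j(v)=j_q(\Pi S(v))\det dS(v),\qquad \det dS(v)=1-2Md\,v\cdot e .
\]
Since $|S(v)-v|=Md|v|^2\le|v|/4$, the bounds~\eqref{size} and~\eqref{derivatives} give
\[
    |\tilde j(v)-j_q(\Pi v)|\le Cd\,|v|^{1-n-s}.
\]
Let $j'$ be the even part of $j_q\circ\Pi-j_p$. By~\eqref{derivatives}, $|j'|\le\Lambda d\,\zeta(|v|)|v|^{-n-s}$. By~\eqref{odd}, the odd part is bounded in absolute value by $\Lambda d\,|v|^{\alpha-n-s}$. Since $\alpha>s$, we conclude that
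\begin{equation}\label{decomposition}
    \tilde j=j_p+j'+j'',\qquad\text{$j'$ is even},\qquad|j'|\le\Lambda^2d\,j_p,\qquad\int_D|j''|\le Cd .
\end{equation}
Let $D_\eps=\{\eps<|v|<r\}$. Then
\begin{equation}\label{two-curvatures}
\begin{aligned}
   H(A,p)&=\lim_{\eps\to0}\int_{D_\eps}\chi_{A'}\,j_p\,dv+\int\chi_AR_p\,dy,\\
   H(B,q)&=\lim_{\eps\to0}\int_{D_\eps}\chi_{B'}\,\tilde j\,dv+\int\chi_BR_q\,dy .
\end{aligned}
\end{equation}
In the second formula we have removed $\{|v|\le\eps\}$ rather than $\{|S(v)|\le\eps\}$. These sets differ only within a shell of thickness $O(\eps^2)$, which contributes $O(\eps^{1-s})$.

{\bf Step 3}: We estimate the curvatures. The function $\beta(v)=\chi_{B'}(v)+\sgn(v\cdot e)$ satisfies
\[
    -2\cdot\one_W\le\beta\le2\cdot\one_{W\cup\Gamma}
\]
almost everywhere. Now $0\le\tilde j\le C|v|^{-n-s}$, and the odd part of $\tilde j$ has bounded $L^1$ norm. Writing $\chi_{B'}=\beta-\sgn(v\cdot e)$ in~\eqref{two-curvatures}, we get $H(B,q)\ge-CX$. Likewise $H(A,p)\ge-CX$ by~\eqref{H-formula}. Thus
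\begin{equation}\label{h-bound}
    h\le CX .
\end{equation}

Now add the two formulas in~\eqref{two-curvatures}. Since $A$ and $B$ are disjoint, $\chi_A+\chi_B\ge0$, and so
\[
    \int\chi_AR_p+\int\chi_BR_q\ge-\|R_p-R_q\|_{L^1}\ge-Cd .
\]
Since $\chi_{A'}+\chi_{B'}=2\cdot\one_\Gamma$ on $D_\eps$ and since $j'$ is even, the near parts add up to
\[
   \int_{D_\eps}\big(2\cdot\one_\Gamma\,j_p+\beta j'+\chi_{B'}j''\big)\,dv
   \ \ge\ (2-2\Lambda^2d)\int_{\Gamma\cap D_\eps}j_p\,dv-CdX .
\]
Letting $\eps\to0$ and using~\eqref{delta-small} and~\eqref{gap-bound}, we get
\[
    H(A,p)+H(B,q)\ge G-CdX\ge d\,\big(cX^{1+1/s}-CX\big)\ge d\,\big(\tfrac c2X^{1+1/s}-C\big),
\]
where $C$ changes from one occurrence to the next. The theorem now follows from~\eqref{h-bound} and~\eqref{gap-bound}.
\end{proof}

\begin{corollary}\label{speed-corollary}
For each compact $Q\subset N$, there are $\delta>0$ and $\lambda\ge0$ such that the closed $\delta$-neighborhood of $Q$ is compact and the following holds. If $A$, $B$, $p$, $q$, and $d\le\delta$ are as in Theorem~\ref{riccati-theorem}, and if $\gamma:[0,d]\to N$ is a unit-speed geodesic from $p$ to $q$, then
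\begin{equation}\label{speed-bound}
    V\big(p,\gamma'(0),H(A,p)\big)+V^*\big(q,-\gamma'(d),H(B,q)\big)\le\lambda d .
\end{equation}
\end{corollary}

\begin{proof}
Let $g_1,\sigma_1$ and $g_2,\sigma_2$ be the values of $g,\sigma$ at $(p,\gamma'(0))$ and at $(q,\gamma'(d))$. Then $|g_1-g_2|+|\sigma_1-\sigma_2|\le Cd$. The left side of~\eqref{speed-bound} is $g_1-g_2-I$, where
\[
    I=\sigma_1^{1+s}H(A,p)+\sigma_2^{1+s}H(B,q).
\]
We must show that $I\ge-Cd$. This is clear if $h=0$. Otherwise, we may suppose that $H(A,p)=-h$, the other case being symmetric. Note that
\[
    \sigma_1^{1+s}\le\sigma_2^{1+s}+Cd\,(\sigma_2^s+d^s).
\]
Let $z=\sigma_2^sh$, so that $z^{1+1/s}=\sigma_2^{1+s}h^{1+1/s}$. By Theorem~\ref{riccati-theorem},
\begin{align*}
   I&\ge-\sigma_1^{1+s}h+\sigma_2^{1+s}\big(h+cd\,h^{1+1/s}-Cd\big)\\
    &\ge d\,\big(c\,z^{1+1/s}-Cz-Cd^sh-C\big).
\end{align*}
The expression in parentheses is bounded below, since $d^sh\le C$.
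\end{proof}

\section{The Avoidance Theorem}\label{avoidance-section}

\begin{theorem}\label{avoidance-theorem}
Let $N$ be any Riemannian manifold, $J$ an admissible kernel, and $V$ a law of motion. Suppose that $Y$ is a weak set flow for $V$, that $Z$ is a weak set flow for $V^*$, and that $\cup_{t\le T}Y(t)$ lies in a compact set $Q$. Let $\delta$ and $\lambda$ be any constants for which Corollary~\ref{speed-corollary} holds. Then
\[
    \dist(Y(t),Z(t))\ge e^{-\lambda t}\min\{\delta,\ \dist(Y(0),Z(0))\}
\]
for all $t\in[0,T]$. In particular, if $Y(0)\cap Z(0)=\emptyset$, then $Y(t)\cap Z(t)=\emptyset$ for all $t\in[0,T]$.
\end{theorem}

Since $V^{**}=V$, it does not matter which of the two flows is the compact one.

\begin{proof}
Let $0<\eta<\min\{\delta,\dist(Y(0),Z(0))\}$, let $\mu>\lambda$, and let $\ell(t)=\eta e^{-\mu t}$. It suffices to show that $\dist(Y(t),Z(t))>\ell(t)$ on $[0,T]$.

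If this fails, then by compactness it fails at a first time $b>0$. By Lemma~\ref{elementary-lemma}\eqref{past}, the points of $Y(b)$ and of $Z(b)$ are limits of points of $Y(t)$ and of $Z(t)$ as $t\uparrow b$. Hence $\dist(Y(b),Z(b))=\ell(b)$.

For $\eps>0$, consider the function
\[
    \Psi(x,\tau,y,\tau')=\dist(x,y)-\ell(\tau)+\frac{(\tau-\tau')^2}{2\eps}
\]
on the set where $(x,\tau)\in Y$, $(y,\tau')\in Z$, and $\tau,\tau'\le b$. The set $\{\Psi\le0\}$ is compact and nonempty, so $\Psi$ attains its minimum $m\le0$ at some $(p,t,q,t')$. Note that
\[
    d:=\dist(p,q)=\dist(Y(t),Z(t')).
\]
As $\eps\to0$, we have $t-t'\to0$. Since $d\le\ell(t)$, the choice of $b$ forces $t,t'\to b$ and $d\to\ell(b)$. Thus for small $\eps$, the times $t$ and $t'$ are positive and $0<d<\delta$. Let $\gamma$ be a unit-speed shortest geodesic from $p$ to $q$.

For all $\tau\le b$,
\begin{align*}
   \dist(q,Y(\tau))&\ge m+\ell(\tau)-(\tau-t')^2/(2\eps),\\
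   \dist(p,Z(\tau))&\ge m+\ell(t)-(t-\tau)^2/(2\eps),
\end{align*}
with equality at $\tau=t$ and at $\tau=t'$, respectively. By Corollary~\ref{touching-corollary},
\begin{align*}
   \mu\ell(t)+(t-t')/\eps&\le V\big(p,\gamma'(0),H(Y(t),p)\big),\\
   -(t-t')/\eps&\le V^*\big(q,-\gamma'(d),H(Z(t'),q)\big).
\end{align*}
Adding and using~\eqref{speed-bound} gives $\mu\ell(t)\le\lambda d\le\lambda\ell(t)$, which is absurd.
\end{proof}

To ensure that compact sets stay compact, one needs a hypothesis at infinity.

\begin{definition}\label{tame-definition}
The triple $(N,J,V)$ is {\bf tame} provided $N$ is complete and there are $r,c>0$ with the following property. If $E$ is closed, if $r/2\le\dist(x,E)\le r$, and if $\gamma$ is a unit-speed shortest geodesic from $E$ to $x$ starting at $p$, then both $V$ and $V^*$ are at most $c$ at $(p,\gamma'(0),H(E,p))$.
\end{definition}

By~\eqref{monotone} and~\eqref{ball-bound}, every triple with $N$ compact is tame. For the same reason, so is $\RR^n$ with a kernel~\eqref{euclidean-kernel} and with bounded $g$ and $\sigma$. Theorem~\ref{fractional-theorem} gives another class of examples.

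\begin{corollary}\label{tame-corollary}
Suppose that $(N,J,V)$ is tame. If $Y$ is a weak set flow for $V$ or for $V^*$, then $Y(t)$ lies within distance $r+4ct$ of $Y(0)$. Consequently, a weak set flow for $V$ and a weak set flow for $V^*$ are disjoint provided their initial sets are disjoint and one of those sets is compact.
\end{corollary}

\begin{proof}
Suppose that $\dist(x,Y(a))>r$. We claim that $\dist(x,Y(t))>r-2c(t-a)$ for $a\le t\le a+r/(4c)$. At a first time of failure, equality would hold by Lemma~\ref{elementary-lemma}\eqref{past}, and Corollary~\ref{touching-corollary} would give $2c\le c$. Thus in a time interval of length $r/(4c)$, the flow spreads by at most $r$. Now iterate, and apply Theorem~\ref{avoidance-theorem}.
\end{proof}

\section{The Biggest Flow and its Complement}\label{biggest-section}

The following is a set-theoretic form of Perron's method. For mean curvature flow, compare~\cite{Ilm2} and~\cite[\S8 and \S10]{HW}.

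\begin{theorem}\label{biggest-theorem}
For each closed set $E\subset N$, there is a weak set flow $Y$ with $Y(0)=E$ that contains every weak set flow $Z$ with $Z(0)\subset E$. The closure $Y^*$ of the complement of $Y$ in $N\times[0,\infty)$ is a weak set flow for $V^*$, and $Y^*(0)$ is the closure of $N\setminus E$.
\end{theorem}

We call $Y$ the {\bf biggest flow} starting from $E$.

\begin{proof}
Let $Y$ be the closure of the union of all such $Z$. It is a weak set flow by Lemma~\ref{elementary-lemma}\eqref{unions}. Since $E\times\{0\}$ is one such $Z$, we have $E\subset Y(0)$. If $p\notin E$, a shrinking ball centered at $p$ as in Lemma~\ref{elementary-lemma}\eqref{balls} misses every such $Z$, so $p\notin Y(0)$.

We claim that if $t\in[a,b]\mapsto L(t)$ is a strong barrier for $V^*$ with $a\ge0$ and $L(a)\subset Y(a)$, then $L\subset Y$. It suffices to show that $Y\cup L$ is a weak set flow for $V$. Let $K$ be a strong barrier for $V$ that misses $Y\cup L$ at its initial time $a'$. Then $K$ misses $Y$. If the time intervals of $K$ and $L$ overlap, it follows that $K$ misses $L$ at time $\max\{a,a'\}$. Since $\vv_L<V(x,\nu_L,H(L(t),x))$, Lemma~\ref{elementary-lemma}\eqref{classical} shows that $K$ misses $L$. This proves the claim.

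Now suppose that $L$ is a strong barrier for $V^*$ with $L(a)\cap Y^*(a)=\emptyset$. A small thickening satisfies $L_\eps(a)\subset Y(a)$, so $L_\eps\subset Y$, and therefore $L\cap Y^*=\emptyset$. Thus $Y^*$ is a weak set flow for $V^*$. Applying the claim to shrinking balls shows that $Y^*(0)$ contains no interior point of $E$. It clearly contains the closure of $N\setminus E$.
\end{proof}

\section{The Level Set Equation}\label{level-set-section}

The superlevel sets of a function $u$ move by $V$ if
\begin{equation}\label{level-set-equation}
    \partial_tu=|\nabla u|\,V\Big(x,-\frac{\nabla u}{|\nabla u|},H\big(\{u(\cdot,t)\ge u(x,t)\},x\big)\Big).
\end{equation}
We define viscosity solutions as in~\cite{Imb,CMP}.

\begin{definition}
A bounded, upper semicontinuous function $u$ on $N\times[0,\infty)$ is a {\bf subsolution} of~\eqref{level-set-equation} provided the following holds. If $I\subset(0,\infty)$ is an open interval, if $\phi$ is smooth on $N\times I$, and if $u-\phi$ attains its maximum over $N\times I$ at $(p,b)$, then at that point $\partial_t\phi$ is at most the right side of~\eqref{level-set-equation} computed for $\phi$. The right side is interpreted as $0$ if $\nabla\phi=0$. A function $v$ is a {\bf supersolution} if $-v$ is a subsolution of the equation for $V^*$. A {\bf solution} is a function that is both.
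\end{definition}

\begin{proposition}\label{equivalence-proposition}
A bounded, upper semicontinuous function $u$ is a subsolution if and only if $\{u\ge c\}$ is a weak set flow for every $c\in\RR$.
\end{proposition}

\begin{proof}
Suppose that the superlevel sets are weak set flows and that $u-\phi$ has a maximum at $(p,b)$. Let $Z=\{u\ge u(p,b)\}$. Then $\psi:=\phi-\phi(p,b)$ is nonnegative on $Z\cap(N\times I)$. If $\nabla\phi(p,b)\neq0$, the required inequality follows from Theorem~\ref{touching-theorem} and~\eqref{monotone}. If $\nabla\phi(p,b)=0$, we evaluate $\psi$ at the points of $Z(t)$ given by Lemma~\ref{elementary-lemma}\eqref{past}. This gives
\[
    0\le-(b-t)\,\partial_t\phi(p,b)+O\big((b-t)^{2/(1+s)}\big)
\]
as $t\uparrow b$. Hence $\partial_t\phi(p,b)\le0$.

Conversely, let $u$ be a subsolution. Suppose that $K=\{f\le0\}$ is a strong barrier on $[a,b]$, that $u(\cdot,a)<c$ on $K(a)$, and that $u\ge c$ at some point of $K$. Choose a thickening $K_\eps$ with $\eps<1$ and a number $c'<c$ such that $u(\cdot,a)\le c'$ on $K_\eps(a)$. Let $F$ be a smooth, nondecreasing function equal to $c'$ on $(-\infty,0]$ and to $\sup u$ on $[\eps,\infty)$. Let
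\[
    \phi=F(f)+\frac\eta{b+\eps-t}.
\]
The function $u-\phi$ is negative where $t=a$ and where $f\ge\eps$, and it tends to $-\infty$ as $t\uparrow b+\eps$. If $\eta>0$ is small, it is positive somewhere in $K$. Thus it attains its maximum over $N\times(a,b+\eps)$, at a point where $f<\eps$.

If $F'(f)=0$ at that point, then $\nabla\phi=0$ and $\partial_t\phi>0$, a contradiction. Otherwise $0<f<\eps$ there, and $\phi$ and $f$ have the same spatial superlevel set through the point. The subsolution inequality then gives $\Phi_f>0$, again a contradiction.
\end{proof}

\begin{theorem}\label{level-set-theorem}
Suppose that $(N,J,V)$ is tame and that $u_0:N\to\RR$ is continuous and constant outside a compact set.
\begin{enumerate}[\upshape (1)]
\item\label{comparison} If $u$ is a subsolution and $v$ is a supersolution with $u(\cdot,0)\le u_0\le v(\cdot,0)$, then $u\le v$.
\item\label{existence} There is exactly one solution $u$ with $u(\cdot,0)=u_0$.
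\item\label{geometric} For each $c$, the set $\{u\ge c\}$ is the biggest flow for $V$ starting from $\{u_0\ge c\}$, and $\{u\le c\}$ is the biggest flow for $V^*$ starting from $\{u_0\le c\}$.
\item\label{lipschitz} If $u_0$ is $L$-Lipschitz and $T<\infty$, then there is a $\lambda$ such that $u(\cdot,t)$ is $e^{\lambda t}L$-Lipschitz for all $t\le T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $u_0$ has compact support. If $c'<c$, then $\{u_0\ge c\}$ and $\{u_0\le c'\}$ are disjoint, and one of them is compact. By Proposition~\ref{equivalence-proposition} and Corollary~\ref{tame-corollary}, $\{u\ge c\}$ and $\{v\le c'\}$ are disjoint. This proves~\eqref{comparison}, and hence the uniqueness in~\eqref{existence}.

To prove existence, let $Y_c$ be the biggest flow starting from $\{u_0\ge c\}$. These sets decrease as $c$ increases. If $c\le\min u_0$, then $Y_c$ is all of spacetime, by Lemma~\ref{elementary-lemma}\eqref{classical}. If $c>\max u_0$, then $Y_c$ is empty, by Corollary~\ref{tame-corollary}. Let
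\[
    u(x,t)=\sup\{c:(x,t)\in Y_c\}.
\]
The set $\{u\ge c\}=\cap_iY_{c-1/i}$ contains $Y_c$, and it is a weak set flow starting from $\{u_0\ge c\}$. Thus it equals $Y_c$. In particular, $u$ is a subsolution and $u(\cdot,0)=u_0$.

By Theorem~\ref{biggest-theorem} and Corollary~\ref{tame-corollary}, $Y_c$ and $Y_{c'}^*$ are disjoint whenever $c'<c$. It follows that
\[
    \{u\le c\}=\cap_iY^*_{c+1/i}.
\]
This set is closed and is a weak set flow for $V^*$. Hence $u$ is continuous and is a supersolution. We have proved~\eqref{existence} and the first half of~\eqref{geometric}. The second half is the first half applied to $-u$ and $V^*$.

To prove~\eqref{lipschitz}, let $Q$ be the closed $(r+4cT)$-neighborhood of the support of $u_0$, where $r$ and $c$ are as in Definition~\ref{tame-definition}. Choose $\delta$ and $\lambda$ so that Corollary~\ref{speed-corollary} holds on $Q$ for both $V$ and $V^*$. If $t\le T$ and $u(x,t)>u(y,t)$, then Theorem~\ref{avoidance-theorem}, applied to $\{u\ge u(x,t)\}$ and $\{u\le u(y,t)\}$, gives
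\[
    \dist(x,y)\ge e^{-\lambda t}\min\Big\{\delta,\ \frac{u(x,t)-u(y,t)}L\Big\}.
\]
This is the asserted bound for nearby points, and it extends to all pairs of points along geodesics.
\end{proof}

\section{Fractional Mean Curvature Flow}\label{fractional-section}

By {\bf fractional mean curvature flow} we mean the case in which $V=-h$ and $J$ is the kernel~\eqref{fractional-kernel}. Here the constants can be made explicit by using the following result of Bakry and Ledoux~\cite{BL}, in the form given in~\cite[(17) and (18)]{BGL}.

Let $N$ be complete with $\Ric\ge-\kappa$, where $\kappa\ge0$. Let $P_t$ be the heat semigroup, let $\mathcal G$ be the standard normal distribution function, and let $a(t)=(1-e^{-2\kappa t})/\kappa$, with $a(t)=2t$ if $\kappa=0$. If $A$ is a closed set with open $d$-neighborhood $A_d$, then
\begin{equation}\label{bakry-ledoux}
\begin{aligned}
   \mathcal G^{-1}(P_t\one_A(q))&\ge\mathcal G^{-1}(P_t\one_A(p))-\dist(p,q)\,a(t)^{-1/2},\\
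   \mathcal G^{-1}(P_t\one_{A_d}(q))&\ge\mathcal G^{-1}(P_t\one_A(q))+d\,e^{-\kappa t}a(t)^{-1/2}.
\end{aligned}
\end{equation}
The idea of combining these two inequalities is taken from~\cite[\S3]{BGL}.

\begin{theorem}\label{fractional-theorem}
Suppose that $N$ is complete and that $\Ric\ge-\kappa$, where $\kappa\ge0$. Let
\[
    \lambda=\kappa^{(1+s)/2}\,\sqrt{\frac2\pi}\int_0^\infty\sqrt{\tanh(t/2)}\ t^{-1-s/2}\,dt .
\]
Then fractional mean curvature flow on $N$ is tame. If $Y$ and $Z$ are weak set flows and $Y(0)$ is compact, then
\begin{equation}\label{global-distance}
    \dist(Y(t),Z(t))\ge e^{-\lambda t}\dist(Y(0),Z(0))\qquad(t\ge0).
\end{equation}
All the conclusions of Theorem~\ref{level-set-theorem} hold, with this value of $\lambda$ in~\eqref{lipschitz}.
\end{theorem}

\begin{proof}
Under the Ricci bound, $P_t1=1$. Thus by Theorem~\ref{heat-theorem},
\begin{equation}\label{heat-formula}
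    H(E,p)=\int_0^\infty\big(1-2P_t\one_E(p)\big)\,t^{-1-s/2}\,dt .
\end{equation}
Suppose that $p\in E$ and that $\dist(x,p)=\dist(x,E)=\rho\in[1/2,1]$. Then
\[
    1-2P_t\one_E(p)\ge2P_t\one_{B(x,\rho)}(p)-1 .
\]
By the comparison theorem for the radial part of Brownian motion~\cite[\S3.5]{Hsu}, $P_t\one_{B(x,\rho)}(p)$ is at least the corresponding quantity in the simply connected space form with Ricci curvature $-\kappa$ (or in $\RR$, if $n=1$). Hence $-H(E,p)$ is at most the nonlocal mean curvature of a ball of radius $\rho$ in that space. This proves tameness.

Now suppose that $d=\dist(A,B)>0$ is attained at $p\in A$ and $q\in B$. Note that
\[
    (1-e^{-\kappa t})\,a(t)^{-1/2}=\sqrt{\kappa\tanh(\kappa t/2)},
\]
that $\mathcal G'\le(2\pi)^{-1/2}$, and that $A_d$ is disjoint from $B$. Thus by~\eqref{bakry-ledoux},
\[
   1-P_t\one_B(q)\ge P_t\one_{A_d}(q)\ge P_t\one_A(p)-\frac d{\sqrt{2\pi}}\sqrt{\kappa\tanh(\kappa t/2)} .
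\]
By~\eqref{heat-formula}, $H(A,p)+H(B,q)\ge-\lambda d$. Therefore Corollary~\ref{speed-corollary} holds with this $\lambda$ for every $Q$ and every $\delta$. The remaining assertions follow from Theorems~\ref{avoidance-theorem} and~\ref{level-set-theorem}.
\end{proof}

\section{Examples of Collisions}\label{examples-section}

The first example shows that the condition $\alpha>s$ in~\eqref{odd} cannot be replaced by any $\alpha<s$, even for symmetric kernels. The second shows that the exponent $1+s$ in Definition~\ref{law-definition} cannot be lowered.

\begin{example}
Let $N=\RR/2\mathbf Z$, let $V=-h$, and let $0<\alpha<s$. Define
\[
   w(x)=|\sin\pi x|^{1+\alpha},\qquad J(x,y)=\big(1+w(x)+w(y)\big)\sum_{i\in\mathbf Z}|y-x+2i|^{-1-s}.
\]
This kernel satisfies Definition~\ref{kernel-definition}, except that the bound on $\nabla_xk^o$ holds only with the exponent $\alpha$. The bound on $k^o$ itself holds with exponent $1$, and that is all that Sections~\ref{definitions-section} and~\ref{elementary-section} require.

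For $|a|<1/4$, let $E_a=[-1-a,a]$. By symmetry, $E_a$ has the same curvature $h(a)$ at both endpoints, and
\[
    h(a)=\int_0^{1/2}\big(w(a+z)-w(a-z)\big)z^{-1-s}\,dz+h_1(a),
\]
where $h_1$ is Lipschitz and $h_1(0)=0$. The integral is odd in $a$. For $a>0$, the difference $w(a+z)-w(a-z)$ is nonnegative, and it is at least $ca^{1+\alpha}$ for $z\in[a/2,a]$. Hence
\[
    \sgn(a)\,h(a)\ge c\,|a|^{1+\alpha-s}\quad\text{for small $a$}.
\]
Since $1+\alpha-s<1$, the equation $a'=-h(a)$ has solutions $a_-$ and $a_+$ with $a_-(0)<0<a_+(0)$ that reach $0$ in finite time and stay there. The sets $E_{a_-(t)}$ and $\overline{N\setminus E_{a_+(t)}}$ are weak set flows by Lemma~\ref{elementary-lemma}\eqref{classical}, whose proof uses only $C^1$ dependence on time. They are disjoint at first, and they collide.
\end{example}

\begin{example}
Let $N=\RR^n$, let $J(x,y)=|x-y|^{-n-s}$, and let
\[
    V(x,\nu,h)=-\min\{|x|,1\}^\beta\,h,\qquad 1\le\beta<1+s .
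\]
Thus the mobility is Lipschitz, and $V^*=V$. If the origin lies on the boundary of a strong barrier, then $\vv_K<0$ there. Hence $Y=\{0\}\times[0,\infty)$ is a weak set flow.

A ball of radius $\rho$ has curvature $c_0\rho^{-s}$, where $c_0>0$. The solution of $\rho'=-c_0\rho^{\beta-s}$ with $\rho(0)=1/2$ reaches $0$ at a finite time $T$. By Lemma~\ref{elementary-lemma}\eqref{classical} and~\eqref{unions}, the closure $Z$ of $\{(x,t):0\le t<T,\ |x|\ge\rho(t)\}$ is a weak set flow. It is disjoint from $Y$ at time $0$ but not at time $T$.
\end{example}

\appendix
\renewcommand{\thetheorem}{\thesection\arabic{theorem}}
\setcounter{theorem}{0}

\section{}

\begin{theorem}\label{heat-theorem}
On every Riemannian manifold, the kernel $J_s$ is admissible with $\alpha=1$. If $E$ is a closed set with an exterior normal at $p$, then
\[
    H(E,p)=\int_0^\infty P_t\chi_E(p)\,t^{-1-s/2}\,dt,
\]
and the negative part of the integrand is integrable.
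\end{theorem}

\begin{proof}
For $x$ near a given compact set, small $v$, and $0<t\le1$, the short-time expansion of the heat kernel gives
\begin{equation}\label{expansion}
   p_t(x,\exp_xv)\,|\det d(\exp_x)_v|=t^{-n/2}e^{-|v|^2/4t}\,a(t,x,v)+t\,b(t,x,v).
\end{equation}
Here $a$ is smooth up to $t=0$, $a(0,x,0)=(4\pi)^{-n/2}$, and $b$ is bounded together with its first derivatives in $(x,v)$. For compact $N$, see~\cite[Theorem~2.30]{BGV}. In general, embed a neighborhood of the compact set isometrically in a compact manifold. The difference of the two heat kernels, extended by $0$ to $t\le0$, solves $2\partial_tu=\Delta_xu+\Delta_yu$ there in the sense of distributions. It is therefore smooth across $t=0$, and it can be included in the term $tb$. For $t\ge1$, the heat kernel and its derivatives are bounded on compact sets, by the inequality $p_t(x,y)^2\le p_t(x,x)\,p_t(y,y)$, the monotonicity of $p_t(x,x)$, and interior estimates.

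Thus, up to a function that is bounded in $C^1$,
\[
    k(x,v)=\int_0^1t^{-1-(n+s)/2}e^{-|v|^2/4t}\,a(t,x,v)\,dt .
\]
The substitution $t=|v|^2\tau$ gives~\eqref{size} and the bound on $\nabla_vk$. Parallel transport preserves $|v|$, so $\nabla_x$ acts only on $a$. This gives the rest of~\eqref{derivatives}. The odd parts of $a$ and of $\nabla_xa$ are $O(|v|)$, which gives~\eqref{odd} with $\alpha=1$.

Next, let $U$ be open, and let $|\phi|\le1$ with $\phi=0$ on $U$. Then $P_t\phi$, extended by $0$ to $t\le0$, solves the heat equation on $U\times\RR$ and is bounded by $1$. By interior estimates,
\[
    |P_t\phi|+|\nabla P_t\phi|\le C\min\{t,1\}
\]
on compact subsets of $U$, with $C$ independent of $\phi$. Integrating against $t^{-1-s/2}\,dt$ and taking the supremum over $\phi$ gives part (ii) of Definition~\ref{kernel-definition}.

Finally, let $\nu$ be an exterior normal to $E$ at $p$. Define $\beta(\exp_pv)=\sgn(v\cdot\nu)$ for $|v|<r$, where $r$ is small, and let $\beta=0$ elsewhere. By~\eqref{paraboloid}, the negative part of $\chi_E-\beta$ is integrable against $J_s(p,\cdot)$. Thus Tonelli's Theorem gives the asserted formula with $\chi_E-\beta$ in place of $\chi_E$. The integrals of $\beta$ involve only the odd part of~\eqref{expansion}. By the estimates above, that odd part is absolutely integrable against $t^{-1-s/2}\,dv\,dt$, so the formula also holds for $\beta$. Adding the two formulas completes the proof.
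\end{proof}

\end{document}
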